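\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Two-distance embeddings of type (2,2;3)]{A short proof of the uniqueness of the
two-distance embedding of a coherent configuration of type (2,2;3)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lison\v ek's two-distance set of $45$ points in $\mathbb R^8$ carries a coherent
configuration of type $(2,2;3)$ in which one fiber is a regular simplex. Bannai, Bannai,
Lee, Xiang and Yu proved that no other configuration of this type has such a two-distance
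embedding. Their proof depends on computer calculations and on the classification of tight
$4$-designs. We give a short, self-contained proof that can be checked by hand. It has two
main steps: (i) double counting produces an integer in the interval $[0,1/2)$, whose
vanishing shows that there are as many blocks as pairs of points; (ii) inverting the square
incidence matrix of blocks and pairs leaves only Lison\v ek's example.
\end{abstract}

\maketitle

\section{Introduction}

For finite sets $X,Y\subset\mathbb R^d$, write $A(X,Y)$ for the set of nonzero distances
between a point of $X$ and a point of $Y$. We call $X$ a \emph{two-distance set} when
$|A(X,X)|=2$. Such a set has at most $\binom{d+2}{2}$ points, by Bannai, Bannai and Stanton
\cite{BBS} and Blokhuis \cite{Blokhuis}. Lison\v ek \cite{Lisonek} showed that equality is
possible for $d=8$.

\begin{example}[Lison\v ek]\label{example}
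Let $e_1,\dots,e_9$ be the standard basis of $\mathbb R^9$, let $\mathbf 1$ be the all-ones
vector, and put
\[
X_1=\{\tfrac13\mathbf 1-e_j:1\le j\le 9\},\qquad X_2=\{e_j+e_k:1\le j<k\le 9\}.
\]
These $45$ vectors have coordinate sum $2$, so they lie in a copy of $\mathbb R^8$. Their
mutual distances are $\sqrt2$ and $2$.
\end{example}

The orbits of the symmetric group of degree $9$ on ordered pairs of these vectors form a
coherent configuration of type $(2,2;3)$. Now take any coherent configuration of this type,
with fibers $V$ (the points) and $B$ (the blocks), and let $d=|V|-1$. Following Bannai,
Bannai, Lee, Xiang and Yu \cite{BBLXY}, we consider maps $i:V\cup B\to\mathbb R^d$ for which
$X_1=i(V)$ and $X_2=i(B)$ share four properties with Example \ref{example}:
\begin{enumerate}
\item $X_1$ consists of the $d+1$ vertices of a regular simplex;
\item up to scale, $X_2$ is the spherical embedding of a strongly regular graph;
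\item for $v\in V$ and $b\in B$, the distance $\|i(v)-i(b)\|$ is determined by whether $v$
and $b$ are incident, that is, by the relation containing $(v,b)$;
\item $|A(X_1,X_1)|=1$ and $|A(X_1,X_2)|=|A(X_2,X_2)|=2$.
\end{enumerate}
The image of such a map can have up to five distances. Our purpose is to give a simple proof
of the main theorem of \cite{BBLXY}, which says when it has only two.

\begin{theorem}[{Main result, \cite[Theorem 1.3]{BBLXY}}]\label{main}
Suppose that a coherent configuration of type $(2,2;3)$ has a map $i$ satisfying (1)--(4)
whose image is a two-distance set. Then the configuration is that of Example \ref{example},
and the image is similar to Lison\v ek's set.
\end{theorem}

The only earlier proof that we know is the original one. It derives three polynomial
equations, whose solutions split into two branches. On each branch an integer-valued
auxiliary function, with $10$ and $13$ terms respectively, is bounded by computer. One
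infinite family of feasible parameters survives, and it is settled by the classification of
tight $4$-designs \cite{EIN}. The proof below has no branches, needs no computer, and relies
on no cited theorem. It does not use condition (2).

Several of its ingredients come from earlier work. The coordinates in Section
\ref{sec:embedding} are those of Nozaki and Shinohara \cite[Sections 2 and 3]{NS}, who
determined the vectors that can be added to a regular simplex; see also Pervutinskiy and
Musin \cite[Section 2.2]{PM}. The parameter $z$, the relations \eqref{eq:parameters} and the
family \eqref{eq:family} occur in \cite[Section 4]{BBLXY}. So does the strategy of confining
an integer to a short interval, which goes back to Xiang \cite{Xiang}. Section
\ref{sec:proof} uses the classical device of inverting a square incidence matrix, and proves
directly the small part that we need of the fact that a quasi-symmetric design with
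$\binom m2$ blocks on $m$ points is a $4$-design \cite[Proposition 3.6]{CvL}. What is new
is the integer $g$ of Section \ref{sec:integer}, which is bounded in one line, and the
observation that counting blocks through three points disposes of the surviving family.

Section \ref{sec:prelim} contains the definitions and a counting lemma. Section
\ref{sec:embedding} converts the two-distance condition into relations among the parameters
of a design, and Section \ref{sec:integer} reduces these to a one-parameter family. Theorem
\ref{main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quasi-symmetric designs}

\begin{definition}
Let $2\le S<m$. A \emph{$2$-$(m,S,\Lambda)$ design} is a nonempty family $B$ of $S$-subsets
(\emph{blocks}) of an $m$-set $V$ such that any two points lie in exactly $\Lambda$ blocks.
It is \emph{quasi-symmetric} if $|b\cap c|$ takes exactly two values, the \emph{intersection
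numbers}, on pairs of distinct blocks.
\end{definition}

Let $n=|B|$, let $T$ be the number of blocks through a point, and put $h=n/(m(m-1))>0$. The
usual counts $nS=mT$ and $T(S-1)=\Lambda(m-1)$ give
\begin{equation}\label{eq:h}
n=hm(m-1),\qquad T=hS(m-1),\qquad \Lambda=hS(S-1).
\end{equation}
The next lemma is standard. For quasi-symmetric designs, part (b) reflects the integrality of
the eigenvalues of the block graph \cite{GS}.

\begin{lemma}\label{lem:count}
Let $b$ be a block of a $2$-$(m,S,\Lambda)$ design.
\begin{enumerate}
\item[(a)] We have $\sum_{c\in B}|b\setminus c|=h(m-1)S(m-S)$ and
$\sum_{c\in B}|b\setminus c|^2=hS^2(m-S)^2$.
\item[(b)] An integer that divides $|b\setminus c|$ for all $c\in B$ divides
$T-\Lambda=hS(m-S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each point of $b$ is missed by $n-T$ blocks, so the first sum is $S(n-T)$. Given two distinct
points, exactly $T-\Lambda$ blocks miss the first and contain the second. As
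$|b\setminus c|^2=|b\setminus c|\,|c\setminus b|$, the second sum is $S(m-S)(T-\Lambda)$. Now
(a) follows from \eqref{eq:h}. For (b), choose $v\in b$ and $w\notin b$. Then
\[
\sum_{c\ni w}|b\setminus c|-\sum_{c\ni v}|b\setminus c|
=S(T-\Lambda)-(S-1)(T-\Lambda)=T-\Lambda.\qedhere
\]
\end{proof}

\subsection{Coherent configurations}

\begin{definition}[\cite{Higman}]
A \emph{coherent configuration} on a finite set $X$ is a partition of $X\times X$ into
relations with three properties. The diagonal is a union of relations. The transpose of a
relation is a relation. For any relations $R,R'$, the number of $r\in X$ with $(p,r)\in R$
and $(r,p')\in R'$ depends only on the relation containing $(p,p')$.
\end{definition}

The diagonal relations divide $X$ into \emph{fibers}. The configuration has \emph{type}
$(2,2;3)$ if there are two fibers $V$ and $B$, and $V\times V$, $V\times B$, $B\times B$
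consist of two, two and three relations, respectively.

In that case we may choose either relation in $V\times B$ as incidence, and regard each
$b\in B$ as the set of points incident with it. By the third property, all blocks have the
same size $S$, any two points lie in the same number $\Lambda$ of blocks, and $|b\cap c|$
depends only on the relation containing $(b,c)$.

\section{Parameters of a two-distance embedding}\label{sec:embedding}

From now on we assume the hypotheses of Theorem \ref{main}, and we put $m=|V|$.

\begin{theorem}\label{thm:parameters}
For one of the two choices of incidence, $(V,B)$ is a quasi-symmetric $2$-$(m,S,\Lambda)$
design whose intersection numbers $x,y$ satisfy
\begin{equation}\label{eq:parameters}
x=S-z^2,\qquad y=S-z(z+1),\qquad mx=(S+z)^2
\end{equation}
for some integer $z\notin\{0,-1\}$.
\end{theorem}

\begin{proof}
After a similarity, $\mathbb R^d$ is the hyperplane $\sum_v p_v=1$ in $\mathbb R^V$, and
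$i(v)=e_v$ for $v\in V$. One squared distance is then $2$. Write the other as $2+2/z$, where
$z\notin\{0,-1\}$ is a real number of either sign. By (3) and (4), the two relations in
$V\times B$ correspond to the two distances. We take as incidence the one with squared
distance $2+2/z$.

Let $b$ be a block with characteristic vector $\chi_b$, and let $p=i(b)$. The equations
$\|p\|^2-2p_v+1=\|p-e_v\|^2=2+2\chi_b(v)/z$ say that
\begin{equation}\label{eq:coordinates}
p=a\mathbf 1-\chi_b/z,\qquad\text{where }\ 2a+1=\|p\|^2.
\end{equation}
Summing the coordinates gives $ma=1+S/z$, so $a$ does not depend on $b$. Taking the inner
product with $p$ gives $2a+1=a-(S/z)(a-1/z)$, that is, $a(1+S/z)=S/z^2-1$. After
multiplication by $mz^2$, this reads $(S+z)^2=m(S-z^2)$.

By \eqref{eq:coordinates}, we have $\|i(b)-i(c)\|^2=2|b\setminus c|/z^2$, which depends only
on the relation containing $(b,c)$. There are two non-diagonal relations on $B$, and by (4)
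they correspond to the two distances. Hence the values of $|b\setminus c|$ for $b\ne c$ are
exactly $z^2$ and $z^2+z$. These are distinct positive integers, so $z$ is an integer and
$2\le S<m$.
\end{proof}

\section{Integer solutions}\label{sec:integer}

\begin{theorem}\label{thm:family}
A design as in Theorem \ref{thm:parameters} has $n=\binom m2$, $\Lambda=\binom S2$ and
\begin{equation}\label{eq:family}
S=\tfrac12z(3z+1),\qquad m=\tfrac92z(z+1),\qquad x=\tfrac12z(z+1),\qquad y=\tfrac12z(z-1).
\end{equation}
\end{theorem}

We use the abbreviations
\[
q=z(z+1),\qquad u=S+z=x+q,\qquad L=(m+1)z+2S=(m-1)z+2u.
\]
The last equation of \eqref{eq:parameters} can be written in either of the forms
\begin{equation}\label{eq:forms}
mx=u^2,\qquad S(m-S)=zL.
\end{equation}
Since $x\ge0$ and $q>0$, we have $u>0$ and hence $x>0$. Thus $mx=(x+q)^2\ge4qx$ gives
$m\ge4q$. We shall show that
\[
g=2h(2x-q)
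\]
is an integer in $[0,1/2)$.

\begin{lemma}\label{lem:integer}
The number $g$ is an integer.
\end{lemma}

\begin{proof}
Every $|b\setminus c|$ equals $0$, $z^2$ or $z(z+1)$. By Lemma \ref{lem:count}(b) and
\eqref{eq:forms}, $hL=(T-\Lambda)/z$ is an integer. By \eqref{eq:h}, so are, in turn,
\begin{align*}
h(m-1)z&=(m-1)hL-zn-2T,\\
2hu&=hL-h(m-1)z,\\
2hx&=2hu\,(S-z)-2\Lambda,
\end{align*}
and finally $g=3\cdot 2hx-2hu$.
\end{proof}

\begin{lemma}\label{lem:identity}
We have $q/h=(m+1)(2x-q)+2q$.
\end{lemma}

\begin{proof}
Fix a block $b$ and put $j_c=|b\setminus c|/z$. Then $j_b=0$, and $j_c\in\{z,z+1\}$ for
$c\ne b$. Hence $\sum_c(j_c-z)(j_c-z-1)=q$. Lemma \ref{lem:count}(a) and \eqref{eq:forms}
give $\sum_cj_c=h(m-1)L$ and $\sum_cj_c^2=hL^2$. Therefore
\begin{align*}
q/h&=L^2-(2z+1)(m-1)L+qm(m-1)\\
&=\bigl(L-(m-1)z\bigr)\bigl(L-(m-1)(z+1)\bigr)+q(m-1)\\
&=2u(2u-m+1)+q(m-1)\\
&=4mx-(m-1)(2x+q)\\
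&=(m+1)(2x-q)+2q.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
In Lemma \ref{lem:identity} the left side is positive and $m+1>4q$, so the integer $2x-q$
cannot be negative. Multiplying that identity by $2h$ gives $2q=(m+1)g+4hq$, and so
\[
0\le g<\frac{2q}{m+1}<\frac12.
\]
By Lemma \ref{lem:integer}, $g=0$. Hence $x=q/2$ and $h=1/2$. The theorem follows from
\eqref{eq:h} and \eqref{eq:parameters}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define matrices $M$ and $Q$, with rows indexed by the blocks $c$ and columns by the
$2$-subsets $\pi$ of $V$, by
\[
M_{c,\pi}=\begin{cases}1,&\pi\subseteq c,\\0,&\text{otherwise,}\end{cases}
\qquad
Q_{c,\pi}=2M_{c,\pi}-\frac{x+y-1}{S-1}\,|\pi\cap c|+\frac{xy}{\Lambda}.
\]
By Theorem \ref{thm:family}, these matrices are square, and each block contains $\Lambda$
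pairs. If $|b\cap c|=k$, then
\[
(MQ^t)_{b,c}=\sum_{\pi\subseteq b}Q_{c,\pi}=k(k-1)-(x+y-1)k+xy=(k-x)(k-y).
\]
Thus $MQ^t=z^2qI$. As $z^2q\ne0$, it follows that $Q^tM=z^2qI$.

Fix two points $v,v'$. For any third point $w$, let $\lambda_w$ be the number of blocks
containing $v,v',w$. The entry of $Q^tM$ in row $\{v,w\}$ and column $\{v,v'\}$ is
\[
0=\sum_{c\ni v,v'}Q_{c,\{v,w\}}=2\lambda_w-\frac{x+y-1}{S-1}(\Lambda+\lambda_w)+xy.
\]
The average of $\lambda_w$ over $w$ is $\theta\Lambda$, where $\theta=(S-2)/(m-2)$. Averaging
the equation and using $2\Lambda=S(S-1)$, we obtain
\begin{equation}\label{eq:last}
0=S(S-1)\theta-\tfrac12(x+y-1)S(1+\theta)+xy.
\end{equation}
By \eqref{eq:family}, we have $x+y-1=z^2-1$, $xy=\frac14z^2(z^2-1)$ and
\[
S-1=\frac{(z+1)(3z-2)}2,\qquad
\theta=\frac{(3z+4)(z-1)}{(3z+4)(3z-1)}=\frac{z-1}{3z-1}.
\]
Hence \eqref{eq:last} becomes, term by term,
\[
0=\frac{z(z^2-1)}{4(3z-1)}\Bigl((3z+1)(3z-2)-(3z+1)(4z-2)+z(3z-1)\Bigr)
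=-\frac{z^2(z^2-1)}{2(3z-1)}.
\]
Since $z\notin\{0,-1\}$, we conclude that $z=1$.

Now $m=9$, $S=2$, $n=36$ and $(x,y)=(1,0)$. The blocks are therefore all the $2$-subsets of a
$9$-set, and the two non-diagonal relations on $B$ are meeting and being disjoint. This is
the configuration of Example \ref{example}. Moreover, \eqref{eq:coordinates} gives
$i(b)=\frac13\mathbf 1-\chi_b$, so the isometry $p\mapsto\frac13\mathbf 1-p$ carries
$i(V\cup B)$ onto Lison\v ek's set.
\end{proof}

\section{Discussions}

The coherent configuration was needed only to obtain a design in Theorem
\ref{thm:parameters}. The argument from there to $z=1$ is purely combinatorial. It shows that
the $2$-subsets of a $9$-set form the only quasi-symmetric design that satisfies
\eqref{eq:parameters} with an integer $z\notin\{0,-1\}$.

It is asked in \cite[Section 6]{BBLXY} whether the assumption of a coherent configuration can
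be removed, and what happens for other types, such as $(3,2;3)$. We do not settle these
questions here. For the first, the coordinates \eqref{eq:coordinates} remain valid, but the
equation $m(S-z^2)=(S+z)^2$ allows two values of $S$. One would therefore need a substitute
for Lemma \ref{lem:count} that applies to blocks of two sizes.

\end{document}
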